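\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{{\cal N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title{Source Broadcasting with Feedforward:\\ Exact Distortion Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless source is broadcast to several receivers. Each has its own channel
and side information, and learns every source sample after estimating it
(feedforward). For Gaussian sources and channels, we show that one code brings all
receivers simultaneously to their point-to-point optimal distortions. This holds
for every bandwidth ratio, any number of receivers, and arbitrary qualities of the
channels and of the side information. Without feedforward it is known to be
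impossible in general. For finite alphabets, we find the single-letter distortion
region of every degraded system, and that of a successively refinable source over
an arbitrary broadcast channel. We also solve the degraded Heegard--Berger problem
with noisy feedforward. All the regions are attained by one scheme, which staggers
the layers of a successive description in time.
\end{abstract}
{\bf Index Terms:} Feedforward, broadcast channel, joint source--channel coding,
bandwidth mismatch, side information.

\section{Introduction}

A Gaussian source sent uncoded over a Gaussian channel of the same bandwidth is
received optimally at every signal-to-noise ratio. When the bandwidths differ,
finding the best tradeoff between receivers of different qualities is a
long-standing open problem \cite{SVZ,MP,RFZ,TDS}. Under bandwidth expansion a loss
is unavoidable: if a code is optimal for one receiver, then the distortion of a
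better receiver can decay only like the inverse of its signal-to-noise ratio
\cite{RFZ}. The problem is also open, even for equal bandwidths, when the receivers
have side information \cite{NTG}.

Here we solve these problems in the presence of \emph{feedforward}, that is, when a
receiver is shown each source sample once it has committed to an estimate of it
\cite{WM,Pradhan,VP07}. This is the situation whenever the estimates serve as
forecasts. For one receiver of a memoryless source, feedforward does not lower the
rate--distortion function, without \cite{WM} or with \cite{MW} side information. It
is known to help in coding with two descriptions \cite{Pradhan,VP11}. To our
knowledge, the broadcast problem with feedforward has not been solved before, and
the best schemes available for it were those that ignore the feedforward.

The model is as follows. The tuples $(S_i,V_{1,i},F_{1,i},\ldots,V_{K,i},F_{K,i})$
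are i.i.d. The encoder maps $S^n$ to the input $X^m$, $m=\lfloor bn\rfloor$, of a
memoryless broadcast channel, where $b>0$ is the bandwidth ratio. There is no
feedback. Receiver $k$ sees its channel output $Y_k^m$ and its side information
$V_k^n$, and it sees its feedforward signal $F_k$ strictly causally. Its estimates
thus have the form
\[
\hat S_{k,i}=\hat S_{k,i}(Y_k^m,V_k^n,F_k^{i-1}).
\]
The feedforward is \emph{perfect} if $F_k=S$ for all $k$, and this is assumed unless
we say otherwise. A tuple $(D_1,\ldots,D_K)$ is \emph{achievable} if some sequence
of codes of growing lengths has
$\limsup\frac1n\sum_iEd_k(S_i,\hat S_{k,i})\le D_k$ for every $k$, where $d_k\ge0$
is the distortion measure of receiver $k$. The set of achievable tuples is closed.

The channel either has finite alphabets or is Gaussian. In the latter case
$Y_k=X+Z_k$ with $Z_k\sim\calN(0,N_k)$, and we require
$\limsup\frac1mE\|X^m\|^2\le P$, where $P,N_k>0$. Logarithms are natural. We write
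$U_{[k]}=(U_1,\ldots,U_k)$, and $V^{\setminus i}$ for $V^n$ without its $i$-th
entry.

We start with two converse bounds. Both use the device, taken from \cite{MW}, of
adding the past of the source to the Wyner--Ziv auxiliary variable. Call the system
\emph{degraded} if, for each $k<K$, the channel from $X$ to $Y_k$ is a
stochastically degraded version of that from $X$ to $Y_{k+1}$, and the channel from
$S$ to $V_k$ is a stochastically degraded version of that from $S$ to $V_{k+1}$.

\begin{observation}\label{obs:bc}
Given a code, let $X$ have the time-averaged input distribution. There are random
variables $W_1,\ldots,W_K$, with $W_{[K]}-S-V_{[K]}$ a Markov chain, such that the
distortion of receiver $k$ is attained by a function of $(W_k,V_k)$ and
\begin{equation}\label{eq:conv}
I(S;W_k|V_k)\le bI(X;Y_k).
\end{equation}
If the system is degraded, they can be chosen so that (\ref{eq:conv}) holds with
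$W_{[k]}$ in place of $W_k$.
\end{observation}
\emph{Proof:} Let $Q$ be an independent time index, uniform on $\{1,\ldots,n\}$. Put
$S=S_Q$, $V_k=V_{k,Q}$ and $W_k=(Q,Y_k^m,V_k^{\setminus Q},S^{Q-1})$. The Markov
chain holds because the encoder sees only $S^n$, and $\hat S_{k,Q}$ is a function of
$(W_k,V_k)$. Since $(V_k^{\setminus i},S^{i-1})$ is independent of $(S_i,V_{k,i})$,
\begin{align*}
nI(S;W_k|V_k)&=\sum_{i=1}^nI(S_i;Y_k^m|V_k^n,S^{i-1})=I(S^n;Y_k^m|V_k^n)\\
&\le I(X^m;Y_k^m)\le mI(X;Y_k).
\end{align*}
The distortion of receiver $k$ depends only on its own channel and on the law of
$(S,V_k)$. In a degraded system we may therefore assume that $Y_k$ and $V_k$ are
obtained from $Y_{k+1}$ and $V_{k+1}$ by independent randomization. Then $W_{[k-1]}$
is independent of $(S,V_k)$ given $W_k$. Q.E.D.

The second bound concerns a noiseless link that carries one index $T=T(S^n)$, with
at most $e^{nR}$ values, to all the receivers. Here the feedforward may be noisy, so
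that it is a form of delayed side information \cite{SP}.

\begin{observation}\label{obs:hb}
Suppose that all receivers have the same feedforward signal $F$, and that
$S-F-V_K-\cdots-V_1$ is a Markov chain. Given a code for the noiseless link, there
are $W_1,\ldots,W_K$, with $W_{[K]}-S-(F,V_{[K]})$ a Markov chain, such that the
distortion of receiver $k$ is attained by a function of $(W_k,V_k)$ and
\[
R\ge I(F;W_{[k]}|V_k)+I(S;W_{[K]}|F).
\]
\end{observation}
\emph{Proof:} With $Q$ as above, put $F=F_Q$ and
$W_k=(Q,T,V_k^{\setminus Q},F^{Q-1})$. We have
\[
nR\ge I(T;S^n,F^n|V_k^n)=I(T;F^n|V_k^n)+I(T;S^n|F^n).
\]
As in the previous proof, the first term equals
$nI(F;W_k|V_k)=nI(F;W_{[k]}|V_k)$. The second equals
$\sum_iI(S_i;T,F^{\setminus i},S^{i-1}|F_i)$. This is at least $nI(S;W_{[K]}|F)$,
because $W_{[K]}$ is obtained from $(Q,T,F^{\setminus Q})$ by independent
randomization. Q.E.D.

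Observation \ref{obs:bc} does not charge a weak receiver for anything sent to the
stronger ones, so one might expect it to be loose. A small example shows why it is
not. Let $S$ consist of $K$ independent fair bits $A_1,\ldots,A_K$. Receiver $k$ has
$A_{[k-1]}$ as side information and wants $A_k$. Without feedforward, a common link
must carry $K$ bits per sample \cite{HB}. With feedforward, one bit per sample is
enough. Send
\[
T_j=A_{1,j}\oplus A_{2,j-1}\oplus\cdots\oplus A_{K,j-K+1},
\]
omitting terms whose time index is out of range. Receiver $k$ finds $A_{k,i}$ from
$T_{i+k-1}$, since the terms to its left are side information and the terms to its
right belong to samples already revealed.

In Section \ref{sec:schemes} we give a linear scheme for Gaussian bandwidth
compression, and then a general scheme modeled on this example. The latter uses the
likelihood encoder \cite{SCP}, and the joint source--channel decoding without
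binning of Tuncel \cite{Tuncel} and of \cite{NTG}. Staggered transmission is
familiar from diagonal space--time layering \cite{Foschini} and from relaying
\cite{XK}, and block-Markov coding was used with feedforward in \cite{VP11}. In
Section \ref{sec:regions} we show that the general scheme meets the two bounds
above, and so obtain the regions announced in the abstract. We do not settle the
corresponding problems without feedforward. With feedforward, the case of a general
source in a non-degraded system also remains open.

\section{Two Coding Schemes}\label{sec:schemes}

\subsection{A Linear Scheme for Bandwidth Compression}

Let $S\sim\calN(0,1)$, with squared error distortion and no side information. Let
the channel be Gaussian and $b<1$. Put $\beta_k=(1+P/N_k)^{-1}$. The optimal
distortion for receiver $k$ alone is $\beta_k^{\,b}$. Leaving one channel use idle
if necessary, assume that $m$ is odd.

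\noindent\underline{Encoding:} Let the rows of the $m\times n$ matrix $G$ be a real
orthonormal basis for the discrete Fourier modes with frequencies $l/n$,
$|l|\le(m-1)/2$. Send $X^m=\sqrt P\,GS^n$.

\noindent\underline{Decoding:} Receiver $k$ computes $\tilde S^n=E(S^n|Y_k^m)$. For
$i\le r$ it outputs $\tilde S_i$, and for $i>r$ it outputs
\[
\hat S_{k,i}=\tilde S_i+\sum_{j=1}^ra_j(S_{i-j}-\tilde S_{i-j}).
\]

\begin{claim}\label{cl:linear}
For every $\eps>0$, receiver $k$ can choose $r$ and $a_1,\ldots,a_r$ so that its
distortion is at most $\beta_k^{\,b}+\eps$ for all large $n$.
\end{claim}
\emph{Proof:} The vector $S^n-\tilde S^n$ has the circulant covariance matrix
$I-(1-\beta_k)G^{\rm T}G$. At each fixed lag, its entry converges to the
corresponding Fourier coefficient of the function $f$ on $[-\frac12,\frac12]$ that
equals $\beta_k$ on $[-\frac b2,\frac b2]$ and $1$ elsewhere. The distortion
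therefore converges to
\[
\int_{-1/2}^{1/2}\Big|1-\sum_{j=1}^ra_je^{2\pi\mathrm{i}j\theta}\Big|^2
f(\theta)\,d\theta .
\]
By the Kolmogorov--Szeg\H{o} formula \cite{GS}, the infimum of this integral over
$r$ and $a_1,\ldots,a_r$ is $\exp\int\log f=\beta_k^{\,b}$. Q.E.D.

The encoder is a low-pass filter that does not depend on the noise levels. It is
thus optimal for all of them at once.

\subsection{Staggered Layers}

We now allow any bandwidth ratio, side information and noisy feedforward. All
variables take values in finite sets or Euclidean spaces.

\begin{claim}\label{cl:main}
Let $U_1,\ldots,U_L$ satisfy $I(S;U_{[L]})<\infty$, with $U_{[L]}-S-(V_k,F_k)$ a
Markov chain for each $k$. Let $X$ be a channel input, with $EX^2\le P$ in the
Gaussian case. For each $k$, let $\ell_k\in\{1,\ldots,L\}$, and let $g_k$ be a
function with $d_k(s,g_k(u,v))\le\bar d(s)$ for all $s,u,v$, where
$E\bar d(S)<\infty$. If
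\begin{equation}\label{eq:main}
I(S;U_{[\ell_k]}|V_k)+I(S;U_{[L]}|U_{[\ell_k]},V_k,F_k)<bI(X;Y_k)
\end{equation}
for every $k$, then the distortions $D_k=Ed_k(S,g_k(U_{[\ell_k]},V_k))$ are
simultaneously achievable.
\end{claim}
With perfect feedforward, the second term in (\ref{eq:main}) vanishes.

\noindent\emph{Proof:} Fix $B$ so large that (\ref{eq:main}) still holds with
$b'=bB/(B+L-1)$ in place of $b$, and fix a small $\eps>0$. Split the source into $B$
blocks of length $p$, so that $n=Bp$. Use $B+L-1$ channel blocks of length
$q=\lfloor b'p\rfloor$, which take at most $bn$ channel uses. We let $p\to\infty$.
Boldface denotes blocks. We write $\imath(\cdot\,;\cdot|\cdot)$ for a conditional
information density under the given single-letter laws, summed over a block.

\noindent\underline{Codebooks:} Let
$M_\ell=\lceil\exp\{p(I(S;U_\ell|U_{[\ell-1]})+\eps)\}\rceil$. For each source block,
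independently, draw a tree of depth $L$ whose nodes, other than the root, are words
of length $p$. A node at depth $\ell-1$ has $M_\ell$ children. They are drawn
independently, letter by letter, from $P_{U_\ell|U_{[\ell-1]}}$ given the words on
the path to that node.

For each channel block $j$ and each tuple $w\in\prod_\ell\{1,\ldots,M_\ell\}$, draw
an independent word $\mathbf{x}_j(w)$ of length $q$ with i.i.d.\ $P_X$ letters.

\noindent\underline{Encoding:}
\begin{itemize}
\item For source block $t$, with content $\bS$, descend its tree. Having chosen the
words $\bU_{[\ell-1]}$, choose child $i$, with word $\bu(i)$, with probability
proportional to
\[
\omega_i=\exp\imath(\bu(i);\bS|\bU_{[\ell-1]}).
\]
If all the weights vanish, choose uniformly. Denote the chosen index by $J_{\ell,t}$
and the chosen word by $\bU_\ell$.
\item In channel block $j$, send
\[
\mathbf{x}_j(J_{1,j},\,J_{2,j-1},\,\ldots,\,J_{L,j-L+1}),
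\]
where $J_{\ell,t}=1$ for $t\notin\{1,\ldots,B\}$.
\end{itemize}

\noindent\underline{Decoding:} Receiver $k$ treats the channel blocks in the order
$j=1,2,\ldots$ When it reaches block $j$, it has decoded the earlier channel blocks
and has output its estimates of the source blocks $t\le j-\ell_k$. It therefore has
the feedforward of these source blocks.

Coordinate $\ell$ of the tuple sent in channel block $j$ belongs to source block
$t=j-\ell+1$. The indices $J_{1,t},\ldots,J_{\ell-1,t}$ were sent in channel blocks
$t,\ldots,j-1$, so the receiver has already decoded the words $\bU_{[\ell-1]}$ of
this source block. For the same source block, it also knows the block
$\mathbf{O}_\ell$ of values of
\[
O_\ell=\begin{cases}V_k,&\ell\le\ell_k,\\ (V_k,F_k),&\ell>\ell_k.\end{cases}
\]
It proceeds as follows.
\begin{itemize}
\item For each $\ell$, list the children $i$ of the current node of tree $j-\ell+1$
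that satisfy
\[
\imath(\bu(i);\mathbf{O}_\ell|\bU_{[\ell-1]})\ge
p\,\big(I(U_\ell;O_\ell|U_{[\ell-1]})-\eps\big).
\]
If $j-\ell+1$ is out of range, the list is $\{1\}$.
\item Among the tuples $w$ in the product of the $L$ lists, find the unique one with
$\imath(\mathbf{x}_j(w);\mathbf{Y}_{k,j})\ge q(I(X;Y_k)-\eps)$, where
$\mathbf{Y}_{k,j}$ is the output in channel block $j$. If there is no such unique
tuple, take $w=(1,\ldots,1)$.
\item The first $\ell_k$ layers of source block $j-\ell_k+1$ are now decoded. If
this block is in range, estimate it by applying $g_k$ letter by letter.
\end{itemize}
Each estimate uses the feedforward of earlier source blocks only, as the model
requires.

\noindent\underline{Analysis:} All probabilities include the random codebooks.

We first compare the encoding of one source block with an ideal experiment. In that
experiment, at layer $\ell$, the index is uniform and the chosen word is drawn from
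$P_{U_\ell|S,U_{[\ell-1]}}$. The other $M_\ell-1$ children are drawn independently
from $P_{U_\ell|U_{[\ell-1]}}$. Condition on everything that precedes layer $\ell$.
Relative to the law of the children in the codebook, the joint density of the
children and the index $i$ is $\omega_i/\sum_{i'}\omega_{i'}$ in the real experiment
and $\omega_i/M_\ell$ in the ideal one. The $L^1$ distance between the two is
therefore $E|1-M_\ell^{-1}\sum_i\omega_i|$.

The $\omega_i$ are conditionally i.i.d.\ with mean one. Truncate them at
$\gamma=\exp\{p(I(S;U_\ell|U_{[\ell-1]})+\eps/2)\}$. The truncated weights have
conditional variance at most $\gamma$. Averaging over the ideal law of the earlier
layers gives
\[
E\Big|1-\frac1{M_\ell}\sum_i\omega_i\Big|\le\sqrt{\frac{\gamma}{M_\ell}}
+2\Pr\{\imath(\bU_\ell;\bS|\bU_{[\ell-1]})>\log\gamma\},
\]
where the last probability refers to i.i.d.\ letters. The right side tends to zero by
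the law of large numbers. Summing over the $L$ layers and the $B$ blocks, the real
and ideal experiments are at total variation distance $o(1)$. In the ideal
experiment, by the Markov assumption, the letters of the source, of the chosen words
and of $(V_k,F_k)$ are i.i.d.\ with the prescribed joint law.

Next we consider the lists. It is enough to bound the probability of a first
decoding error, so let the lists be formed from the true earlier indices. In the
ideal experiment, the true index is in its list with probability $1-o(1)$. For any
other child, $E\exp\imath(\bu(i);\mathbf{O}_\ell|\bU_{[\ell-1]})\le1$. By Markov's
inequality, the expected number of wrong entries in list $\ell$ is then at most
$e^{p(r_\ell+2\eps)}$, where
\[
r_\ell=I(S;U_\ell|U_{[\ell-1]})-I(U_\ell;O_\ell|U_{[\ell-1]})
=I(S;U_\ell|U_{[\ell-1]},O_\ell)\ge0 .
\]
Hence, with probability $1-o(1)$ in the real experiment too, each list contains the
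true index and list $\ell$ has at most $e^{p(r_\ell+3\eps)}$ entries. By the chain
rule, $\sum_\ell r_\ell$ is the left side of (\ref{eq:main}).

These lists and the true tuple are independent of the channel codebooks. The true
channel word passes the threshold test with probability $1-o(1)$. Any other word
passes it with probability at most $e^{-q(I(X;Y_k)-\eps)}$. The probability of a
first error at channel block $j$ is thus at most
\[
o(1)+\exp\Big\{p\Big(\sum_\ell r_\ell+3L\eps\Big)-q\big(I(X;Y_k)-\eps\big)\Big\},
\]
which tends to zero if $\eps$ is small. The numbers of receivers and of blocks are
fixed, so all the decoding is correct with probability $1-o(1)$.

It follows that the empirical distortion $\Delta_k$ of receiver $k$ converges to
$D_k$ in probability. It is dominated by the uniformly integrable averages
$\frac1n\sum_i\bar d(S_i)$, so $E|\Delta_k-D_k|\to0$. In the Gaussian case the
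transmitted letters are i.i.d.\ $P_X$, and idle channel uses carry zero. Hence
$E(\frac1m\|X^m\|^2-P)^+\to0$. Finally, fix the codebooks and the encoder's random
numbers so that the conditional mean of the sum of these deviations does not exceed
its overall mean. This gives the required deterministic codes. Q.E.D.

Some remarks on the scheme:
\begin{enumerate}
\item Every receiver decodes every channel word. A receiver that needs few layers
decodes each word late, when the finer layers in it describe source blocks that have
already been revealed.
\item A receiver with $\ell_k=L$ does not use feedforward at all.
\item The feedforward is needed only in $B-1$ batches. It may also arrive with a
delay of $o(n)$ samples. The receiver then outputs a fixed value of $g_k$ while it
waits, which affects a vanishing fraction of its estimates.
\end{enumerate}

\section{Distortion Regions}\label{sec:regions}

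\subsection{Gaussian Sources and Channels}

\begin{theorem}\label{th:gauss}
Let the channel be Gaussian and the distortion be squared error. Let $S$ be scalar,
and let each pair $(S,V_k)$ be jointly Gaussian, with
$\sigma_k^2=\mathrm{Var}(S|V_k)>0$. For every $K$ and every $b>0$, the tuple
$(D_1,\ldots,D_K)$ is achievable if and only if
\begin{equation}\label{eq:gauss}
D_k\ge\sigma_k^2\Big(1+\frac P{N_k}\Big)^{-b},\qquad k=1,\ldots,K.
\end{equation}
\end{theorem}
\emph{Proof:} If a function of $(W_k,V_k)$ estimates $S$ with mean squared error $D$,
then $I(S;W_k|V_k)\ge\frac12\log(\sigma_k^2/D)$. Also
$I(X;Y_k)\le\frac12\log(1+EX^2/N_k)$. Observation \ref{obs:bc} thus gives necessity.

For sufficiency we may assume, by closedness, that (\ref{eq:gauss}) is strict and
that $D_k<\sigma_k^2$. Put $\Gamma_k=1/D_k-1/\sigma_k^2$, and number the receivers so
that $0=\Gamma_0<\Gamma_1\le\cdots\le\Gamma_K$. Let
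\[
U_\ell=\sqrt{\Gamma_\ell-\Gamma_{\ell-1}}\;S+\xi_\ell,\qquad\ell=1,\ldots,K,
\]
where the $\xi_\ell$ are independent standard Gaussian variables, independent of
everything else. Precisions add, so
$\mathrm{Var}(S|U_{[k]},V_k)=(\sigma_k^{-2}+\Gamma_k)^{-1}=D_k$. Therefore
\[
I(S;U_{[k]}|V_k)=\frac12\log\frac{\sigma_k^2}{D_k}
<\frac b2\log\Big(1+\frac P{N_k}\Big).
\]
Apply Claim \ref{cl:main} with $X\sim\calN(0,P)$ and $\ell_k=k$. Take $g_k$ to be
$E(S|U_{[k]},V_k)$ clipped to $[-A,A]$, and $\bar d(s)=2s^2+2A^2$. As $A\to\infty$,
the resulting distortions tend to $D_k$. Q.E.D.

The right side of (\ref{eq:gauss}) is the least distortion that receiver $k$ could
have if it were the only receiver and the encoder knew its side information. A
tradeoff does remain when the receivers care about different components of a vector
source, and the same argument determines it.

\begin{theorem}\label{th:vector}
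Let $S\sim\calN(0,\Sigma)$ be a vector, with $\Sigma\succ0$ and no side information.
Let $d_k(s,\hat s)=(s-\hat s)^{\rm T}H_k(s-\hat s)$ with $H_k\succeq0$. Let the
channel be Gaussian, with $N_1\ge\cdots\ge N_K$. Then $(D_1,\ldots,D_K)$ is
achievable if and only if there are matrices
$\Sigma\succeq\Sigma_1\succeq\cdots\succeq\Sigma_K\succ0$ with
\[
\mathrm{tr}(H_k\Sigma_k)\le D_k,\qquad
\det\Sigma_k\ge\Big(1+\frac P{N_k}\Big)^{-b}\det\Sigma,\qquad k=1,\ldots,K.
\]
\end{theorem}
\emph{Proof:} The system is degraded. Given a code, take $W_{[K]}$ from Observation
\ref{obs:bc} and put $\Sigma_k=E\,\mathrm{Cov}(S|W_{[k]})$. These matrices decrease
with $k$. The distortion of receiver $k$ is at least $\mathrm{tr}(H_k\Sigma_k)$, and
$I(S;W_{[k]})\ge\frac12\log(\det\Sigma/\det\Sigma_k)$. Passing to a subsequence of
codes along which the matrices converge gives necessity.

For sufficiency, replace $\Sigma_k$ by $(1-\eta)\Sigma_k+\eta\Sigma$ with a small
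$\eta>0$. By concavity of $\log\det$, the determinant inequalities become strict. Put
$\Sigma_0=\Sigma$ and
$U_\ell=(\Sigma_\ell^{-1}-\Sigma_{\ell-1}^{-1})^{1/2}S+\xi_\ell$, with independent
standard Gaussian vectors $\xi_\ell$. Then $\mathrm{Cov}(S|U_{[k]})=\Sigma_k$. Apply
Claim \ref{cl:main} with clipped conditional means, as before, and let $\eta\to0$.
Q.E.D.

Comments on Theorem \ref{th:gauss}:
\begin{enumerate}
\item No degradedness is assumed. A receiver with a poor channel may have good side
information, and conversely.
\item One encoder can come within a factor $1+\eps$ of the optimum for all noise
levels in a compact subinterval of $(0,\infty)$, for a given law of the side
information. Apply the theorem to a fine grid of levels, and let each receiver add
noise to reach the next grid point.
\item The result is stable under noise in the feedforward. Let $F_k$ be $S$ plus
independent Gaussian noise of variance $\tau$. For the layers used in the proof, the
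second term of (\ref{eq:main}) is at most $\frac12\log(1+\tau\Gamma_K)$. Thus every
tuple that satisfies (\ref{eq:gauss}) strictly remains achievable for all small
enough $\tau>0$.
\end{enumerate}

\subsection{Finite Alphabets}

From now on all alphabets are finite. Call $(U_1,\ldots,U_K)$ \emph{admissible} for
$(D_1,\ldots,D_K)$ if it is independent of the side information and the feedforward
signals given $S$, and there are functions $g_k$ with
$Ed_k(S,g_k(U_{[k]},V_k))\le D_k$ for every $k$.

\begin{theorem}\label{th:finite}
\mbox{}
\begin{itemize}
\item[(a)] In a degraded system with perfect feedforward, $(D_1,\ldots,D_K)$ is
achievable if and only if some input $X$ and some admissible $U_{[K]}$ satisfy
\[
I(S;U_{[k]}|V_k)\le bI(X;Y_k),\qquad k=1,\ldots,K.
\]
\item[(b)] Consider a noiseless link of rate $R>0$ and a common feedforward signal
$F$, with $S-F-V_K-\cdots-V_1$ a Markov chain. Then $(D_1,\ldots,D_K)$ is achievable
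if and only if some admissible $U_{[K]}$ satisfies
\begin{equation}\label{eq:hb}
R\ge I(S;U_{[K]}|F)+\max_kI(F;U_{[k]}|V_k).
\end{equation}
\end{itemize}
In both parts, each $U_\ell$ need take at most $|{\cal S}|+2K$ values, where
${\cal S}$ is the source alphabet.
\end{theorem}
\emph{Proof:} We begin with the cardinality bound. Treat $\ell=1,\ldots,K$ in turn,
and fix a value of $U_{[\ell-1]}$. Vary the conditional probabilities of the values
of $U_\ell$, keeping the law of $(S,U_{\ell+1},\ldots,U_K)$ given $U_{[\ell]}$ fixed.
Preserving the law of $S$ given the fixed value imposes $|{\cal S}|-1$ linear
constraints. Under these constraints, the $K$ distortions and the $K$ source
information expressions are affine in the probabilities. By Carath\'eodory's theorem,
$|{\cal S}|+2K$ values of $U_\ell$ suffice to preserve all of them. Since $U_\ell$
appears only together with $U_{[\ell-1]}$, the same labels can be used for every
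value of $U_{[\ell-1]}$.

For necessity, apply Observation \ref{obs:bc} or \ref{obs:hb} to each code of a
sequence, with $U_k=W_k$. Reduce the alphabets as above, and pass to a subsequence
along which the functions $g_k$ are fixed and the distributions converge.

For sufficiency, replace all the $U_\ell$ by a new symbol with a small probability
$\eta>0$, independently of everything else. This multiplies every source information
term by $1-\eta$ and changes the distortions by $O(\eta)$.

In (a), all the inequalities with $I(X;Y_k)>0$ become strict, and Claim \ref{cl:main}
with $\ell_k=k$ serves these receivers. If $I(X;Y_k)=0$, then $S-V_k-U_{[k]}$ is a
Markov chain, so receiver $k$ can meet its distortion from $V_k$ alone.

In (b), regard the link as a noiseless binary channel with $b=R/\log2$ and uniform
input. The Markov chain $U_{[K]}-S-F-V_k$ gives
\begin{align*}
&I(S;U_{[k]}|V_k)+I(S;U_{[K]}|U_{[k]},V_k,F)\\
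&\qquad=I(F;U_{[k]}|V_k)+I(S;U_{[k]}|F)+I(S;U_{[K]}|U_{[k]},F)\\
&\qquad=I(F;U_{[k]}|V_k)+I(S;U_{[K]}|F),
\end{align*}
so Claim \ref{cl:main} applies again. In both parts, let $\eta\to0$. Q.E.D.

Degradedness can be dropped for a class of sources. Suppose that the receivers share
one distortion measure, with rate--distortion function $R(D)$. The source is
\emph{successively refinable} \cite{EC} if, for any feasible levels
$D_1\ge\cdots\ge D_K$, there are reconstructions $\hat S_k$ attaining $R(D_k)$ such
that $S-\hat S_K-\cdots-\hat S_1$ is a Markov chain. A binary source with Hamming
distortion is an example.

\begin{theorem}\label{th:sr}
Let a successively refinable source be sent over an arbitrary finite-alphabet
broadcast channel, with perfect feedforward and no side information. A tuple
$(D_1,\ldots,D_K)$ of feasible levels is achievable if and only if some input $X$
satisfies $R(D_k)\le bI(X;Y_k)$ for every $k$.
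\end{theorem}
\emph{Proof:} In Observation \ref{obs:bc}, $I(S;W_k)$ is at least the value of
$R(\cdot)$ at the distortion of receiver $k$. Necessity follows from the continuity
of $R(\cdot)$ and the compactness of the set of input distributions. For sufficiency,
order the receivers by decreasing $D_k$ and take $U_k=\hat S_k$. Then
$I(S;U_{[k]})=R(D_k)$. The sufficiency proof of Theorem \ref{th:finite}(a) did not
use degradedness, so it applies here. Q.E.D.

Comments:
\begin{enumerate}
\item Without feedforward, the least rate for the noiseless link is the minimum of
$\sum_kI(S;U_k|U_{[k-1]},V_k)$ over admissible $U_{[K]}$ \cite{HB}. With $F=S$,
(\ref{eq:hb}) replaces this sum by $\max_kI(S;U_{[k]}|V_k)$. The example in the
Introduction shows that the rate can fall by a factor of $K$.
\item For $K=2$ and $F=V_2$, the right side of (\ref{eq:hb}) is
$I(S;U_1|V_1)+I(S;U_2|U_1,V_2)$, which is the Heegard--Berger expression. With two
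receivers, revealing only the past of the better side information is therefore of no
use.
\item By Theorem \ref{th:sr}, a fair binary source can be broadcast so that every
receiver with a binary-input symmetric channel attains its own Shannon limit for
Hamming distortion. This holds at any bandwidth ratio, and the channels need not be
comparable, because the uniform input achieves the capacity of all of them.
\end{enumerate}

\end{document}
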